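\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CPL}{\mathbf{CPL}}
\newcommand{\PD}{\mathbf{PD}}
\newcommand{\PU}{\mathbf{PU}}
\newcommand{\PT}{\mathbf{PT}}
\newcommand{\PI}{\mathbf{PI}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\NE}{\mathrm{NE}}

\title{A Classification of Propositional Team Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the logics obtained from classical propositional logic, in team
semantics, by adding arbitrary atoms that hold in the empty team, with or
without the non-emptiness atom. If teams of bounded size are disregarded, there
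are exactly five: classical logic, classical logic with non-emptiness,
dependence logic, union closed logic and team logic. Which one is obtained
depends only on whether the atoms are closed downward, whether they are closed
under unions, and whether non-emptiness is present. Thus every set of such atoms
has an expressive completeness theorem on large teams. A version for atoms with
literals as arguments shows that propositional independence logic defines every
team property in $n$ variables, except on teams of size $O(n^3)$. When all teams
are counted, there are continuum many logics. For this exact hierarchy we list
the downward closed logics and prove a completeness criterion in the style of
Post.
\end{abstract}

\section{Introduction}

A formula of classical propositional logic defines a set of valuations, and with
the usual connectives all such sets are definable. What happens with any other
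stock of connectives is also known. Post \cite{Post} listed the possibilities,
and his list gives a simple test for expressive completeness.

In \emph{team semantics}, which goes back to Hodges \cite{Hodges} and
V\"a\"an\"anen \cite{Vaananen}, a formula is evaluated in a set of valuations,
called a \emph{team}. It therefore defines a set of teams, or a \emph{team
property}. Dependence, independence and inclusion are team properties. Any team
property can be added to classical logic as a new atom, so there is an unlimited
supply of propositional team logics. In this paper we ask what they can express.

Yang and V\"a\"an\"anen \cite{YV16,YV17} compared about a dozen of these logics.
Among the properties that contain the empty team, they showed that propositional
dependence logic $\PD$ defines the downward closed ones, a logic $\PU$ the union
closed ones, and a logic $\PT$ all of them. Expressive completeness theorems are
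also known for inclusion logic and its relatives \cite{HS,Yang22}. Anttila and
Knudstorp \cite{AK} proved one for $\CPL^+$, which is classical logic $\CPL$
with the non-emptiness atom $\NE$. Each of these theorems concerns a particular
language, and rests on a normal form suited to its atoms. No such form was found
in \cite{YV17} for propositional independence logic $\PI$, whose expressive
power was left there as an open problem.

We show that, apart from teams of bounded size, the logics of \cite{YV17} are
the only ones. Add to $\CPL$ any atoms that hold in the empty team, allow
classical formulas as their arguments, and add $\NE$ if desired. Then there is a
number $k$, independent of the number of variables, such that on teams with at
least $k$ valuations the result is equivalent to one of
\[
\CPL,\qquad \CPL^+,\qquad \PD,\qquad \PU,\qquad \PT .
\]
The closure properties of the atoms tell which one. In particular, one failure
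of downward closure and one failure of union closure, of any shape, make every
team property definable on large teams. The theorem is proved for abstract
logics, so it covers new connectives as well as new atoms.

Most of the proof also works if atoms take only literals as arguments. The bound
$k$ is then polynomial in the number $n$ of variables, while a team can have
$2^n$ elements. This determines the expressive power of $\PI$, in the syntax of
\cite{YV17}, on all teams but those of size $O(n^3)$.

The exception for small teams cannot be removed. When they are counted, there
are continuum many logics, and the definability of one atom from another can
encode graph homomorphisms. Two parts of this exact hierarchy are nevertheless
simple. The downward closed logics form an explicit countable family, and there
are just two maximal logics below $\PT$.

Section~\ref{sec:prelim} fixes the notion of a logic. In
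Section~\ref{sec:main} we state the classification and derive it from four
definability lemmas, which are proved in Section~\ref{sec:lemmas}.
Section~\ref{sec:exact} treats the exact hierarchy, and Section~\ref{sec:conc}
lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Let $N$ be a nonempty finite set of propositional variables. A \emph{team} on
$N$ is a subset of the set $2^N$ of valuations, and a \emph{property} on $N$ is
a set of teams on $N$. We also call valuations \emph{points}. Conjunction acts
on properties as intersection, and the tensor disjunction acts as
\[
P\otimes Q=\{X\cup Y: X\in P,\ Y\in Q\}.
\]
Classical formulas define exactly the \emph{flat} properties, that is, the power
sets $\wp(A)$ with $A\subseteq 2^N$. The atom $\NE$ defines the set of nonempty
teams.

For a map $h:2^N\to 2^M$ and a property $P$ on $M$, put
\[
h^*P=\{X\subseteq 2^N: h[X]\in P\}.
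\]
Every such $h$ is given by a tuple of classical formulas, and $h^*P$ is the
result of substituting these formulas for the variables of $P$
\cite[Section~4.2]{YV17}. The operation $h^*$ preserves flatness and commutes
with $\cap$ and $\otimes$. We call $h$ a \emph{literal map} if its coordinates
are literals in pairwise distinct variables.

\begin{definition}
A \emph{weak logic} $\LL$ assigns to every $N$ a set $\LL(N)$ of properties on
$N$, called \emph{definable}, in such a way that
\begin{enumerate}
\item[(a)] every definable property contains the empty team;
\item[(b)] $\LL(N)$ contains the flat properties and is closed under $\cap$ and
$\otimes$;
\item[(c)] $h^*P\in\LL(N)$ whenever $P\in\LL(M)$ and $h:2^N\to2^M$.
\end{enumerate}
If (c) is required only for literal maps, we speak of a \emph{literal logic}.
The \emph{strong version} $\LL^+$ of $\LL$ is obtained by closing each
$\LL(N)\cup\{\NE\}$ under $\cap$ and $\otimes$.
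\end{definition}

The division into weak and strong logics follows \cite{YV17}. Any set of
properties containing the empty team \emph{generates} a weak logic. Its
definable properties are built by $\cap$ and $\otimes$ from flat properties and
from instances $h^*P$ of the generators. This is classical logic with the
generators as atoms.

A property $P$ is \emph{downward closed} if $Y\subseteq X\in P$ implies
$Y\in P$. It is \emph{union closed} if $X,Y\in P$ implies $X\cup Y\in P$, and
\emph{singleton closed} if $x\in X\in P$ implies $\{x\}\in P$. A logic has one
of these closure properties if all its definable properties do. Among properties
containing the empty team, each of the three is preserved by $\cap$, $\otimes$
and $h^*$. So they can be checked on generators.

We use the following known results.

\begin{theorem}[\cite{YV16,YV17,AK}]\label{thm:known}
The logic $\PT$ defines exactly the properties containing the empty team. Among
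these, $\PD$ defines exactly the downward closed ones, $\PU$ the union closed
ones, and $\CPL$ those that are both. Every property $P$ definable in $\CPL^+$
is union closed and \emph{convex}: if $X\subseteq Y\subseteq Z$ and $X,Z\in P$,
then $Y\in P$.
\end{theorem}

Thus $\CPL$, $\PD$, $\PU$ and $\PT$ are weak logics. The logic $\PI$ extends
$\CPL$ by atoms $\vec p\perp\vec q$ whose arguments are variables. Such an atom
holds in $X$ if each value of $\vec p$ in $X$ occurs in $X$ together with each
value of $\vec q$ in $X$. Negating a variable does not affect this condition,
and every singleton satisfies it. Hence $\PI$ is a singleton closed literal
logic.

Finally, for a property $P$ on $N$ and a set $A\subseteq 2^N$ we put
\[
P[A]=\{X\subseteq 2^N: X\cap A\in P\}
    =\big(P\cap\wp(A)\big)\otimes\wp(2^N\setminus A).
\]
If $P$ is definable, then so is $P[A]$.

\section{Expressive Power and Normal Forms}\label{sec:main}

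Two properties \emph{agree from $k$ on} if they have the same members of size at
least $k$. We write $\LL\lesssim\LL'$ if there is a number $k$ such that, for
all $N$, every property in $\LL(N)$ agrees from $k$ on with one in $\LL'(N)$. We
write $\LL\approx\LL'$ if $\LL\lesssim\LL'$ and $\LL'\lesssim\LL$.

\begin{theorem}[Classification Theorem]\label{thm:main}
The expressive power of every weak logic $\LL$, and of its strong version, is
given by the following table.
\begin{center}
\begin{tabular}{|c|c||c|c|}\hline
$\LL$ downward closed & $\LL$ union closed & $\LL\approx$ & $\LL^+\approx$\\
\hline\hline
yes & yes & $\CPL$ & $\CPL^+$\\
yes & no  & $\PD$  & $\PT$\\
no  & yes & $\PU$  & $\PU$\\
no  & no  & $\PT$  & $\PT$\\\hline
\end{tabular}
\end{center}
If each ``no'' is witnessed by a property in at most $m$ variables, then the
bound $k$ depends only on $m$. The five logics in the table are pairwise
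inequivalent. Under $\lesssim$ they form a pentagon, with the two maximal chains
\[
\CPL\lesssim\PD\lesssim\PT
\qquad\text{and}\qquad
\CPL\lesssim\CPL^+\lesssim\PU\lesssim\PT .
\]
\end{theorem}

\begin{theorem}\label{thm:literal}
Let $\LL$ be a literal logic that is singleton closed or union closed, and let
$m$ be as above. Then the same table holds for $\LL$, with the constant $k$
replaced by a bound $O(n^{2m-1})$, where $n=|N|$.
\end{theorem}

We prove the two theorems together. Adding unused variables if necessary, we may
take the witnesses to be properties on one set $M$ of $m$ variables. Fix $N$ and
put
\[
S=2^N,\qquad T=2^M .
\]
We view $T$ as a group under addition modulo $2$. Call a map $S\to T$
\emph{admissible} if it is arbitrary (for Theorem~\ref{thm:main}) or literal
(for Theorem~\ref{thm:literal}). If $f$ is admissible and $t\in T$, then $f+t$
is admissible.

A \emph{grid} is a set $C\subseteq S$ together with admissible maps $f,g$ such
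that $(f,g)$ maps $C$ bijectively onto $T\times T$. We fix a number $r\ge 4^m$
such that
\begin{equation}\label{eq:grid}
\text{every team with at least $r$ points contains a grid.}
\end{equation}
For Theorem~\ref{thm:main} we take $r=4^m$. For Theorem~\ref{thm:literal} we
take $r=\max\{4^m,(n+1)^{2m-1}+1\}$. This works by the Sauer--Shelah lemma
\cite{Sauer,Shelah}: a subset of $2^N$ with more than $\sum_{i<2m}\binom ni$
elements realizes all $4^m$ patterns on some $2m$ variables.

We now state the four lemmas on which the proof rests. In them, ``definable''
means ``in $\LL(N)$''.

\begin{lemma}\label{lem:union}
Suppose some $P\in\LL(M)$ is not singleton closed. Then every union closed
property that contains $\emptyset$, and whose other members have at least $r+2$
points, is definable.
\end{lemma}

\begin{lemma}\label{lem:down}
Suppose some $P\in\LL(M)$ is singleton closed but not union closed. Let
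$K=\max\{2r,c_m\}$, where $c_m$ is a suitable constant depending only on $m$.
Then every downward closed property that contains all teams with fewer than $K$
points is definable.
\end{lemma}

\begin{lemma}\label{lem:up}
Suppose the hypothesis of Lemma~\ref{lem:down} holds, and let $Y\subseteq S$.
\begin{enumerate}
\item[(i)] If some property in $\LL(M)$ is not downward closed and
$|Y|\ge(2^m+2)(K+1)$, then $\{X:X\ne Y\}$ is definable.
\item[(ii)] If $|Y|\ge 2K$, then some property in $\LL^+(N)$ omits $Y$ and
contains all other teams with more than $K$ points.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:hard}
Suppose $\LL$ is a weak logic and some $P\in\LL(M)$ is neither singleton closed
nor union closed. There is $k$, depending only on $m$, such that whenever
$|Y|\ge k$, some definable property omits $Y$ and contains all other teams with
at least $k$ points.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:literal}]
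The first row of the table and the upper bounds in the other rows follow from
Theorem~\ref{thm:known}. For $\LL^+$ in the third row, note that $\NE$ is union
closed, and that union closure survives $\cap$, $\otimes$ and the addition of
the empty team. We prove the lower bounds.

In the second row, the witness is downward closed, hence singleton closed. For
$Q\in\PD(N)$, Lemma~\ref{lem:down} shows that $Q\cup\{X:|X|<K\}$ is definable.

In the third row, the witness is not singleton closed, because a union closed
and singleton closed property containing $\emptyset$ is flat. For $Q\in\PU(N)$,
Lemma~\ref{lem:union} shows that $\{\emptyset\}\cup\{X\in Q:|X|\ge r+2\}$ is
definable.

It remains to treat the entries $\PT$. Suppose that for each $Y$ with $|Y|\ge k$
we have a property $Q_Y$ that omits $Y$ and contains all other teams with at
least $k$ points. Then an arbitrary property $Q$ agrees from $k$ on with
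\begin{equation}\label{eq:nf}
\bigcap\{Q_Y: Y\notin Q,\ |Y|\ge k\}.
\end{equation}
For $\LL^+$ in the second row, Lemma~\ref{lem:up}(ii) supplies the $Q_Y$. In the
fourth row, let $P$ witness the failure of union closure. If $P$ is singleton
closed, use Lemma~\ref{lem:up}(i). Otherwise use Lemma~\ref{lem:hard}; this case
does not arise in Theorem~\ref{thm:literal}. All bounds are at most $r$ times a
constant depending only on $m$.

The two chains follow from the upper bounds. To see that there are no further
comparisons, let $k\ge2$, let $A_1,A_2$ be disjoint teams of size $k$, and let
$x\in A_2$. Then:
\begin{itemize}
\item $\wp(A_1)\cup\wp(A_2)\in\PD(N)$ agrees from $k$ on with no union closed
property;
\item $\{X:x\in X\}\in\CPL^+(N)$ agrees from $k$ on with no downward closed
property;
\item $\{\emptyset,A_1,A_1\cup A_2\}\in\PU(N)$ agrees from $k$ on with no convex
property.
\end{itemize}
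So $\PD\not\lesssim\PU$, $\CPL^+\not\lesssim\PD$ and $\PU\not\lesssim\CPL^+$.
The other non-comparisons follow by transitivity.
\end{proof}

\begin{corollary}
There is a constant $c$ such that every property in $n$ variables that contains
all teams with fewer than $cn^3$ valuations is definable in $\PI$. Atoms
$p\perp q$ with a single variable on each side suffice.
\end{corollary}

\begin{proof}
The atom $p\perp q$ holds in $\{00\}$ and $\{11\}$ and in the full team, but not
in $\{00,11\}$. So Lemma~\ref{lem:up}(i) applies with $m=2$ to the literal logic
built from these atoms. In this case \eqref{eq:nf} defines the given property
exactly.
\end{proof}

Two examples show the limits of Theorem~\ref{thm:literal}.

\begin{example}
The exponent must grow with $m$. Consider the literal logic built from the atom
$\wp(T)\setminus\{T\}$. Let $Y$ be the set of valuations with fewer than $m$
ones. No literal map sends $Y$ onto $T$, so every definable property is flat on
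the subteams of $Y$. For $m\ge2$ it follows that no definable property omits $Y$
and contains all its subteams of size $|Y|-1$. Here $|Y|\ge\binom n{m-1}$.
\end{example}

\begin{example}\label{ex:two}
The closure hypothesis cannot be dropped. Consider the literal logic built from
\[
P=\big\{\emptyset,\{00,11\},\{01,10\}\big\},
\]
which is neither downward closed nor union closed. Split $N$ into halves $I$ and
$J$. Let $S_I$ and $S_J$ consist of the valuations that vanish outside $I$ and
outside $J$, respectively. If a definable property contains $X_1\subseteq S_I$
and $X_2\subseteq S_J$, then it contains $X_1\cup X_2$. Indeed, for an instance
of $P$ one of $X_1,X_2$ must be empty, for flat properties the statement is
clear, and it is preserved by $\cap$ and $\otimes$. So this logic differs from
$\PT$ even on teams of size at least $2^{n/2}$.
\end{example}

\section{The definability lemmas}\label{sec:lemmas}

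We keep the notation of Section~\ref{sec:main}. A \emph{copy} of a set
$B\subseteq T$ is a set $Z\subseteq S$ together with an admissible map $h$ that
sends $Z$ bijectively onto $B$. We call $h(z)$ the \emph{position} of $z$. On
subteams of $Z$, the property $h^*P$ behaves exactly as $P$ does on subteams of
$B$. A large team contains enough copies to link any two of its points.

\begin{lemma}\label{lem:link}
Let $\beta,\beta'$ be distinct elements of $B\subseteq T$. Let $x,y\in S$ be
distinct, and let $W\subseteq S\setminus\{x,y\}$ have at least $r$ points. Then
there are $w\in W$ and copies $Z_1\subseteq W\cup\{x\}$ and
$Z_2\subseteq W\cup\{y\}$ of $B$ with $Z_1\cap Z_2=\{w\}$, such that $x,w$ have
positions $\beta,\beta'$ in $Z_1$, and $w,y$ have positions $\beta,\beta'$ in
$Z_2$.
\end{lemma}

\begin{proof}
By \eqref{eq:grid}, take a grid $C\subseteq W$ with maps $f,g$. After adding
constants to them, we may assume that $f(x)=\beta$ and $g(y)=\beta'$. Let
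$c(t,t')$ be the point of $C$ at which $(f,g)$ has the value $(t,t')$. Put
$w=c(\beta',\beta)$ and
\[
Z_1=\{x\}\cup\{c(t,\beta):t\in B\setminus\{\beta\}\},\qquad
Z_2=\{y\}\cup\{c(\beta',t):t\in B\setminus\{\beta'\}\}.
\]
These are the required copies, under $f$ and $g$ respectively.
\end{proof}

\subsection{Union closed properties}

\begin{proof}[Proof of Lemma \ref{lem:union}]
Choose $B$ minimal among the members of $P$ that contain a point $\beta$ with
$\{\beta\}\notin P$. Then $|B|\ge2$, and $B$ is the only member of
$P\cap\wp(B)$ containing $\beta$. So if $(Z,h)$ is a copy of $B$ in which $x$
has position $\beta$, then
\begin{equation}\label{eq:imp}
\big(h^*P\cap\wp(Z)\big)\otimes\wp(S\setminus\{x\})
=\{X: x\in X\Rightarrow Z\subseteq X\}.
\end{equation}
Let $|Y|\ge r+2$. Intersect $\wp(Y)$ with all the properties \eqref{eq:imp} for
which $Z\subseteq Y$. The result contains $\emptyset$ and $Y$. Suppose one of
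its members contains a point $x$, and let $y\in Y\setminus\{x\}$. By
Lemma~\ref{lem:link} with $W=Y\setminus\{x,y\}$, this member contains $Z_1$,
hence $w$, hence $Z_2$, hence $y$. So the intersection is $\{\emptyset,Y\}$.

If $Q$ is as in the lemma, then $Q$ is the tensor of the properties
$\{\emptyset,Y\}$ for $Y\in Q$. This last step is the normal form for $\PU$ in
\cite{YV17}.
\end{proof}

\subsection{Downward closed properties}

Call a nonempty team $Z$ \emph{critical} if the property
\[
D_Z=\{X: Z\not\subseteq X\}
\]
is definable. These properties also underlie the expressive completeness of
$\PD$ in \cite{YV16}. Singletons are critical. If a definable $Q$ omits $Z$ and
contains all proper subsets of $Z$, then $Q[Z]=D_Z$, so $Z$ is critical. The
next lemma builds critical teams from smaller ones, in the spirit of Haj\'os's
construction of colour-critical graphs \cite{Hajos}.

\begin{lemma}\label{lem:glue}
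Let $Z$ be critical. For each $z\in Z$, let $Y_z$ be a critical team with
$Y_z\cap Z=\{z\}$. Then $Y=\bigcup_{z\in Z}Y_z$ is critical.
\end{lemma}

\begin{proof}
Put $Q=(D_Z\cap\wp(Z))\otimes\bigcap_{z\in Z}D_{Y_z}$. Suppose $Y=X_1\cup X_2$
with $X_1\subsetneq Z$. For $z\in Z\setminus X_1$ we then have
$Y_z\subseteq X_2$. Hence $Y\notin Q$.

Now let $X\subsetneq Y$. Choose $z$ with $Y_z\not\subseteq X$, and put
$X_1=X\cap(Z\setminus\{z\})$. The team $X\setminus X_1$ does not include $Y_z$.
It includes no other $Y_{z'}$ either, since it omits $z'$. Hence $X\in Q$.
\end{proof}

The teams $Y_z$ may overlap outside $Z$. This allows us to use the same
auxiliary points many times. In applications we specify only some of the $Y_z$
and let the others be $\{z\}$.

\begin{proof}[Proof of Lemma \ref{lem:down}]
Take $B_1,B_2\in P$ with $B_1\cup B_2\notin P$, and let $B$ be a minimal subset
of $B_1\cup B_2$ that is not in $P$. Since $P$ is singleton closed, $|B|\ge2$.
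Every copy of $B$ is critical. We prove the following by induction on $j$.

\medskip
\noindent\emph{Claim. Let $x\in S$ and $E\subseteq W\subseteq S\setminus\{x\}$,
where $|E|\le2^j$ and $|W|\ge r+1+j2^m$. Then there is a critical team $Y$ with
$E\cup\{x\}\subseteq Y\subseteq W\cup\{x\}$.}
\medskip

Let $j=0$. If $E=\emptyset$, take $Y=\{x\}$. If $E=\{y\}$, apply
Lemma~\ref{lem:link} to $x$, $y$ and $W\setminus\{y\}$. The team $Z_1\cup Z_2$
is critical by Lemma~\ref{lem:glue}, with $Z=Z_1$ and $Y_w=Z_2$.

Let $j>0$. By Lemma~\ref{lem:link} there is a copy $Z$ of $B$ with
$x\in Z\subseteq W\cup\{x\}$. Pick $z\in Z\setminus\{x\}$, and write
$E\setminus Z=E_1\cup E_2$ with $|E_1|,|E_2|\le2^{j-1}$. Apply the induction
hypothesis to $(x,E_1,W\setminus Z)$ and to $(z,E_2,W\setminus Z)$. We obtain
critical teams $Y_x\supseteq E_1$ and $Y_z\supseteq E_2$ that meet $Z$ in
$\{x\}$ and $\{z\}$, respectively. By Lemma~\ref{lem:glue},
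$Z\cup Y_x\cup Y_z$ is critical. This proves the claim.

Choose $c_m$ so that $2+2^m\lceil\log_2 i\rceil\le i/2$ for all $i\ge c_m$. Let
$|Y|\ge K$ and $x\in Y$. The claim applies with $E=W=Y\setminus\{x\}$ and
$j=\lceil\log_2|Y|\rceil$, so $Y$ is critical. A property $Q$ as in the lemma
equals $\bigcap_{Y\notin Q}D_Y$, and is therefore definable.
\end{proof}

\subsection{Omitting a single team}

\begin{proof}[Proof of Lemma \ref{lem:up}]
(i) Let $P\in\LL(M)$ fail to be downward closed. Then there are $A\notin P$ and
$b\in T\setminus A$ with $A\cup\{b\}\in P$. We construct a property $J$ that can
cover $K$ points of $Y$, and one more with the help of a point outside $Y$.

Take a grid $C\subseteq Y$ with maps $f,g$. For $t\in T$ put
\[
h_t=f+t+b,\quad
O_t=\{z\in S\setminus Y:f(z)=t\},\quad
A_t=\{c\in C: g(c)=t,\ h_t(c)\in A\}.
\]
Then $h_t[A_t]=A$, and $h_t$ sends every point of $O_t$ to $b$. The sets $A_t$
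are pairwise disjoint. Extend them to pairwise disjoint sets $V_t\subseteq Y$ of
size $K+1$.

Let $H$ consist of the teams that include no $(K+1)$-element subset of $Y$ other
than the sets $V_t$. It is definable by Lemma~\ref{lem:down}. Since the $V_t$
are disjoint, a member of $H\cap\wp(Y)$ has at most $K$ points or is one of the
$V_t$. Put
\[
J=H\cap\bigcap_{t\in T}(h_t^*P)[A_t\cup O_t].
\]
From $\emptyset\in P$, $A\notin P$ and $A\cup\{b\}\in P$ we get:
\begin{enumerate}
\item[(1)] $J$ contains $\emptyset$ and all $K$-element subsets of
$Y\setminus\bigcup_tV_t$;
\item[(2)] no $V_t$ is in $J$, so every member of $J\cap\wp(Y)$ has at most $K$
points;
\item[(3)] $V_t\cup\{z\}\in J$ for all $z\in O_t$.
\end{enumerate}
The property $R=\{X:|X\cap Y|\le|Y|-K-1\}$ is also definable by
Lemma~\ref{lem:down}. We show that $J\otimes R=\{X:X\ne Y\}$.

By (2), $Y\notin J\otimes R$. If $X\supsetneq Y$, then $X$ contains a point $z$
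of some $O_t$, and $X$ is the union of $V_t\cup\{z\}\in J$ and
$X\setminus V_t\in R$. Finally, let $Y\not\subseteq X$. If $X\in R$, we are
done. Otherwise
\[
|X\cap Y|\ge|Y|-K\ge K+2^m(K+1).
\]
So $X\cap Y$ has a $K$-element subset $X_1$ that avoids all $V_t$. Then
$X_1\in J$ and $X\setminus X_1\in R$.

(ii) The property of meeting a set $A$ is $\NE[A]$. The property $|X|\ge K$ is
the intersection of the $\NE[A]$ with $|S\setminus A|=K-1$, so it is in
$\LL^+(N)$. Fix $y\in Y$. Together with Lemma~\ref{lem:down}, this shows that
$\LL^+(N)$ contains
\begin{align*}
Q_1&=\{X:|X|=K,\text{ and } y\notin X\text{ or }X\not\subseteq Y\},\\
Q_2&=\{X: y\notin X\text{ or }|X\cap Y|<|Y|-K\}.
\end{align*}
If $Y=X_1\cup X_2$ with $X_1\in Q_1$, then $X_2$ contains $y$ and at least
$|Y|-K$ points of $Y$. So $Y\notin Q_1\otimes Q_2$.

Let $X\ne Y$ and $|X|>K$. Choose a $K$-element set $X_1\subseteq X$ as follows.
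If $y\notin X$, choose it arbitrarily. If $y\in X\not\subseteq Y$, let it
contain $y$ and a point outside $Y$. If $y\in X\subsetneq Y$, let it omit $y$.
In each case $X_1\in Q_1$ and $X\setminus X_1\in Q_2$.
\end{proof}

\subsection{Logics that are not singleton closed}

In the remaining case there may be no critical teams except singletons, and a
formula may be unable to accept a point without accepting others along with it.
We first find a definable property whose members have bounded size. We then use
symmetry to make the bound exact.

\begin{proof}[Proof of Lemma \ref{lem:hard}]
All maps $S\to T$ are admissible, $r=4^m$, and Lemma~\ref{lem:union} applies.
Put $\rho=r+2$ and $s=2\rho+1$. Take $B_1,B_2\in P$ with $B_1\cup B_2\notin P$;
both are nonempty. We may assume $|S|\ge s$. For $V\subseteq S$,
Lemma~\ref{lem:union} gives the definable property
\[
U_V=\{\emptyset\}\cup\{X:|X|\ge s,\ X\not\subseteq V\}.
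\]

\emph{Step 1: one point of each colour.} Let $\chi$ be a colouring of a set
$V\subseteq S$ with $s$ colours. A \emph{transversal} of a set of colours is a
subset of $V$ consisting of one point of each of these colours. We construct a
definable $Q_\chi\subseteq\wp(V)$ that contains $\emptyset$ and all transversals
of the $s$ colours, and whose members have at most $s$ points.

Let $u\ne v$ have the same colour. Divide the other colours into two groups of
$\rho$ colours, and let $V_1,V_2$ be the sets of points with colours in these
groups. Since $\rho\ge|T|$, the $i$th group can be mapped onto $B_i$. Choose
$h:S\to T$ that sends each point of $V_1\cup V_2$ to the image of its colour.
Let $U$ consist of all unions, including the empty one, of sets
$\{u\}\cup\tau_1$ and $\{v\}\cup\tau_2$, where $\tau_i$ ranges over the
transversals of the $i$th group. By Lemma~\ref{lem:union}, $U$ is definable.

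The property $U'=U\cap(h^*P)[V_1\cup V_2]$ contains $\emptyset$ and all the sets
$\{u\}\cup\tau_1$ and $\{v\}\cup\tau_2$. If $X\in U$ contains both $u$ and $v$,
then $h[X\cap(V_1\cup V_2)]=B_1\cup B_2$, so $X\notin U'$. Hence
$U'\otimes\wp(V\setminus\{u,v\})$ contains every transversal of the $s$ colours,
but no team containing both $u$ and $v$. Let $Q_\chi$ be the intersection of
$\wp(V)$ with these properties, over all such pairs $u,v$.

\emph{Step 2: bounded size.} Let $\Sigma$ be the least definable property that
contains all $s$-element teams. It exists because $\LL(N)$ is finite and closed
under $\cap$. We show that its members have fewer than $d$ points, where $d$
depends only on $s$.

We use the usual probabilistic construction of perfect hash families (cf.\
\cite{FK}). Let $|V|\ge s$. Under a random colouring of $V$, a given $s$-element
subset is a transversal with probability $s!/s^s\ge e^{-s}$. Take
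$\lambda=\lceil se^s\ln|V|\rceil$ independent colourings. The expected number of
$s$-element subsets that are transversals for none of them is at most
$\binom{|V|}s|V|^{-s}<1$. So for suitable $\chi_1,\dots,\chi_\lambda$ the
property
\[
Q_{\chi_1}\otimes\dots\otimes Q_{\chi_\lambda}\otimes U_V
\]
contains all $s$-element subsets of $S$. Its members inside $V$ have at most
$s\lambda$ points. Choose $d>s$ so that $s\lambda<|V|$ whenever $|V|\ge d$. Then
no such $V$ belongs to $\Sigma$.

\emph{Step 3: an exact bound.} For each permutation $\pi$ of $S$, the property
$\pi^*\Sigma$ is definable and contains all $s$-element teams. So $\Sigma$ is
invariant under permutations. Let $c$ be the largest size of a member of
$\Sigma$. Then $s\le c<d$, and $\Sigma$ contains all teams of size $0$, $s$ or
$c$.

Let $\Omega$ be the tensor of $d$ copies of $\Sigma$, and put $\ell=dc<d^2$. No
member of $\Omega$ has more than $\ell$ points. On the other hand, $\Omega$
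contains all teams with size in $[s,ds]$ or in $[c,dc]$. Hence it contains all
teams with size in $[s,\ell]$.

We also need a variant with room for one more point. For $|A|=\ell+1$ put
$E_A=\Omega\otimes\wp(S\setminus A)$. No member of $E_A$ includes $A$. If
$|X|\ge s$ and $A\not\subseteq X$, then $X\in E_A$, since $X\cap A$ extends to a
subset of $X$ with size in $[s,\ell]$. For a two-element team $F$ put
\[
\Omega_F=\bigcap\{E_A:|A|=\ell+1,\ |A\cap F|\ne1\}.
\]
Every team with $\ell+2$ points includes such an $A$. So the members of
$\Omega_F$ have at most $\ell+1$ points. Moreover, $\Omega_F$ contains all teams
with size in $[s,\ell]$, and all teams of size $\ell+1$ that meet $F$ in exactly
one point.

\emph{Step 4: omitting $Y$.} Put $k=d^4$, so that $k\ge(\ell+1)^2$, and let
$|Y|\ge k$. Write $|Y|-1=q\ell+j$ with $0\le j<\ell$. Then $q\ge\ell+2$. Choose
disjoint pairs $F_1,\dots,F_j\subseteq Y$ and put
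\[
Q=\Omega_{F_1}\otimes\dots\otimes\Omega_{F_j}\otimes
\underbrace{\Omega\otimes\dots\otimes\Omega}_{q-j}.
\]
The members of $Q$ have at most $|Y|-1$ points. We show that $Q$ contains every
$X\subsetneq Y$ with $|X|\ge s$.

If $|X|\le q\ell$, then $X$ is a union of at most $q$ teams with size in
$[s,\ell]$, so $X\in Q$. Otherwise $|X|=q\ell+i$ with $1\le i\le j$. Then $X$
omits $j-i+1$ points of $Y$, so it is disjoint from at most
$\lfloor(j-i+1)/2\rfloor\le j-i$ of the pairs. Select $i$ pairs that meet $X$.
There are at least $q\ell-2j\ge\ell^2\ge i\ell$ points of $X$ outside all the
pairs. So we can choose $i$ disjoint subsets of $X$, one for each selected pair
$F$, consisting of one point of $F$ and $\ell$ points outside the pairs. Assign
each of them to its factor $\Omega_F$. Divide the remaining $(q-i)\ell$ points
equally among the other $q-i$ factors. This shows that $X\in Q$.

It follows that $Q\otimes U_Y$ omits $Y$ and contains all other teams with at
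least $s$ points.
\end{proof}

\section{The exact hierarchy}\label{sec:exact}

We now compare weak logics on all teams.

\subsection{Downward closed logics}

In a weak logic, whether a team is critical depends only on its size. Indeed, if
$h$ maps $Z'$ bijectively onto a critical team $Z$, then
$(h^*D_Z)[Z']=D_{Z'}$. The \emph{spectrum} of the logic is the set of sizes
greater than $1$ of its critical teams.

\begin{theorem}\label{thm:spectrum}
Taking spectra is an order isomorphism from the downward closed weak logics onto
the family of sets $\Gamma\subseteq\{2,3,\dots\}$ that are empty or contain
every integer $j\ge2\min\Gamma-1$. The logic with spectrum $\Gamma$ defines
exactly the downward closed properties whose minimal non-members have sizes in
$\Gamma\cup\{1\}$.
\end{theorem}

\begin{proof}
The minimal non-members $Z$ of a definable downward closed property are
critical, and every downward closed property is the intersection of the
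corresponding $D_Z$. This proves the last sentence, and shows that taking
spectra is an order embedding. The empty spectrum belongs to $\CPL$.

Let $\Gamma$ be a nonempty spectrum and $k=\min\Gamma$. Apply
Lemma~\ref{lem:glue} with $|Z|=k$ and with two teams $Y_z$ of size $k$. Varying
their overlap gives all sizes from $2k-1$ to $3k-2$. Using a single $Y_z$ of
size $j\in\Gamma$ gives $j+k-1\in\Gamma$. So $\Gamma$ contains all $j\ge2k-1$.

Conversely, let $\Gamma$ have minimum $k$ and contain all $j\ge2k-1$. We must
show that the properties described in the theorem form a weak logic. They
include the flat properties. A minimal non-member of $P_1\cap P_2$ is a minimal
non-member of $P_1$ or of $P_2$. A minimal non-member of $h^*P$ is mapped by $h$
bijectively onto a minimal non-member of $P$.

It remains to consider a minimal non-member $Y$ of $P_1\otimes P_2$ with
$2\le|Y|\le2k-2$. Put $F_i=\{y\in Y:\{y\}\in P_i\}$. Then $F_1\cup F_2=Y$, and
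$P_i$ contains every subset of $F_i$ with fewer than $k$ points. If both
$Y\setminus F_1$ and $Y\setminus F_2$ had fewer than $k$ points, we could split
$Y$ into a subset of $F_1$ and a subset of $F_2$, each with fewer than $k$
points. This would give $Y\in P_1\otimes P_2$. So we may assume that
$A=Y\setminus F_2$ has at least $k$ points. Then $|F_2|\le k-2$, so
$F_2\in P_2$. Consequently a team $X\subseteq Y$ is in $P_1\otimes P_2$ if and
only if $X\cap A\in P_1$. By minimality, $Y=A$ and $Y$ is a minimal non-member
of $P_1$. Hence $|Y|\in\Gamma$.
\end{proof}

The logic with spectrum $\{k,k+1,\dots\}$ is flat on teams with fewer than $k$
points. So the bound in Theorem~\ref{thm:main} has to depend on the logic.

\subsection{A completeness criterion}

Consider the following conditions on a property $P$, each required for all
points $x,y$:
\[
\text{(C1)}\quad \{x,y\}\in P\Rightarrow\{x\}\in P,
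\qquad\qquad
\text{(C2)}\quad \{x\},\{y\}\in P\Rightarrow\{x,y\}\in P .
\]

\begin{theorem}
A set of properties containing the empty team generates $\PT$ if and only if one
of them violates \textup{(C1)} and one of them violates \textup{(C2)}. There are
exactly two maximal weak logics properly contained in $\PT$.
\end{theorem}

\begin{proof}
Each condition holds for flat properties. Among properties containing
$\emptyset$, each is preserved by $\cap$, $\otimes$ and $h^*$. So each
determines a weak logic. The first contains $\PD$ but not $\PU$, and the second
contains $\PU$ but not $\PD$. It suffices to show that a weak logic contained in
neither of the two is $\PT$.

A violation of (C2) gives a critical pair. By Lemma~\ref{lem:glue} and induction
on size, all nonempty teams are then critical. Let $P$ be definable with
$\{x,y\}\in P$ and $\{x\}\notin P$. Given a nonempty $Y\subseteq S=2^N$, let $h$
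send the points of $Y$ to $x$ and all other points to $y$. Then
\[
U=h^*P\otimes\wp(S\setminus Y)=\{\emptyset\}\cup\{X:X\not\subseteq Y\},
\]
and $D_Y\otimes U=\{X:X\ne Y\}$. Every property containing $\emptyset$ is an
intersection of properties of this form.
\end{proof}

\subsection{Continuum many logics}

\begin{theorem}\label{thm:continuum}
There are $2^{\aleph_0}$ weak logics $\LL$ with $\LL\approx\PT$. Their order
under inclusion contains a copy of $(\wp(\mathbb N),\subseteq)$, and some of
them are not finitely generated.
\end{theorem}

\begin{proof}
Let $G$ be a finite graph with at least one edge. Regard its vertices, and two
further points $a_G,b_G$, as distinct valuations on some set of variables. Put
\[
P_G=\{X: \text{if }a_G,b_G\in X,\text{ then $X$ includes an edge of }G\}.
\]
This property is singleton closed, but neither downward closed nor union closed.
For a nonempty class $\mathcal G$ of such graphs, let $\LL_{\mathcal G}$ be
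generated by the $P_G$ with $G\in\mathcal G$. It is singleton closed, and
$\LL_{\mathcal G}\approx\PT$ by Theorem~\ref{thm:main}.

\medskip
\noindent\emph{Claim. Suppose $Q\in\LL_{\mathcal G}(N)$ contains $\{a\}$ and
$\{b\}$ but not $\{a,b\}$. Then there are $G\in\mathcal G$ and a map $g$ from
$2^N$ to the vertices of $G$ such that $g[X\setminus\{a,b\}]$ includes an edge
whenever $\{a,b\}\subseteq X\in Q$.}
\medskip

We argue by induction on the construction of $Q$. The hypothesis rules out a
flat $Q$. If $Q=h^*P_G$, then $h[\{a,b\}]=\{a_G,b_G\}$, and we let $g$ agree
with $h$ wherever the value of $h$ is a vertex. If $Q=Q_1\cap Q_2$, we apply the
induction hypothesis to a $Q_i$ that omits $\{a,b\}$.

Let $Q=Q_1\otimes Q_2$, where we may assume $\{a\}\in Q_1$. Since
$\{a,b\}\notin Q$, we get in turn $\{b\}\notin Q_2$, $\{b\}\in Q_1$ and
$\{a\}\notin Q_2$. Also $\{a,b\}\notin Q_1$. By singleton closure, no member of
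$Q_2$ contains $a$ or $b$. So each $X\in Q$ containing $a$ and $b$ includes a
member of $Q_1$ containing both. The map for $Q_1$ therefore works for $Q$. This
proves the claim.

Suppose $P_H$ is definable in $\LL_{\mathcal G}$. Apply the claim to $P_H$ and
to the teams $\{a_H,b_H,u,v\}$, where $uv$ is an edge of $H$. We find that $H$
has a homomorphism to some $G\in\mathcal G$.

There are finite graphs whose girth and chromatic number are both arbitrarily
large \cite{Erdos}. Choose $G_0,G_1,\dots$ with strictly increasing chromatic
numbers, all at least $3$, such that the girth of each exceeds the number of
vertices of each earlier one. For $i<j$ there is no homomorphism $G_j\to G_i$,
by the chromatic numbers. There is none $G_i\to G_j$ either, since its image
would be a forest. Thus, for nonempty subfamilies $\mathcal G,\mathcal G'$ of
this sequence, $\LL_{\mathcal G}$ is contained in $\LL_{\mathcal G'}$ if and
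only if $\mathcal G\subseteq\mathcal G'$. The subfamilies containing $G_0$ give
a copy of $\wp(\mathbb N)$. If $\mathcal G$ is infinite, then $\LL_{\mathcal G}$
is not finitely generated, since finitely many definable properties involve only
finitely many generators.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

Downward closure and union closure are the standard tools for proving that a
team property is not definable. Theorem~\ref{thm:main} shows that, for weak
logics on large teams, they are the only obstructions. All other differences
between these logics concern teams of bounded size, and by
Theorem~\ref{thm:continuum} those differences give a hierarchy with no countable
list like that of Post.

Several questions remain. We have classified the weak logics and their strong
versions, but not the extensions by arbitrary atoms that fail in the empty team.
For literal logics outside Theorem~\ref{thm:literal}, Example~\ref{ex:two} shows
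that any bound must be exponential in general, and we do not know whether
$2^{(1-\varepsilon)n}$ suffices for some $\varepsilon>0$ depending on the logic.
In Theorem~\ref{thm:literal} the best general exponent lies between $m-1$ and
$2m-1$. Finally, we have not treated axiomatization. The completeness proofs in
\cite{YV17} proceed through normal forms, and it would be interesting to know
whether the normal forms given here can be used in the same way.

\end{document}
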